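\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\then}{\underline{then}}
\newcommand{\Then}{\underline{Then}}
\newcommand{\when}{\underline{when}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfV}{\mathbf V}
\newcommand{\cP}{\mathcal P}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Lim}{\mathrm{Lim}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
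\DeclareMathOperator{\miss}{miss}

\begin{document}

\title{Regressive colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consistently there is a Hajnal--M\'at\'e graph, and yet every such graph has a regressive proper colouring. This answers a question of Lambie-Hanson and Uhrik. We can even demand that every stationary subset of $\omega_1$ carries a Hajnal--M\'at\'e graph. In fact, over $\mathbf L$, the ideal of sets carrying no Hajnal--M\'at\'e graph and the ideal of sets carrying no regressive one can be prescribed by c.c.c.\ forcing, subject only to the obvious restrictions.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the sparse graphs on $\omega_1$ introduced by Hajnal and M\'at\'e \cite{HM}, and the sets on which they can be uncountably chromatic. We begin with the definitions and with what is known.

\begin{definition}\label{ladder}
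1) For a graph $G$ on $\omega_1$ and $\alpha<\omega_1$, let $G(\alpha)$ be the set of neighbours of $\alpha$ which are smaller than $\alpha$.

\noindent
2) $G$ is a \emph{ladder graph} \when\ $G(\alpha)\cap\beta$ is finite for all $\beta<\alpha<\omega_1$. So $G(\alpha)$ is finite or is an $\omega$-sequence converging to $\alpha$.

\noindent
3) A \emph{Hajnal--M\'at\'e graph}, in short an HM graph, is a ladder graph with no proper colouring by countably many colours.
\end{definition}

The existence of HM graphs is independent of ZFC. By \cite{HM} they exist under $\diamondsuit^+$, and there are none under $\mathrm{MA}_{\aleph_1}$. By Avraham, Devlin and Shelah \cite{ADS}, CH does not suffice. Komj\'ath \cite{K} and Komj\'ath and Shelah \cite{KS} used diamonds to construct HM graphs without triangles, and without short odd cycles. Carvalho and Rinot \cite{CR} found a class of forcing notions which always add HM graphs. Lambie-Hanson and Uhrik \cite{LU} proved that a single Cohen real adds a triangle-free one.

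The last paper also considers a stronger notion.

\begin{definition}\label{regr}
1) A \emph{regressive colouring} of $G$ on $X\subseteq\omega_1$ is a proper colouring $c:X\to\omega_1$ of the induced graph $G\rest X$ such that $c(\alpha)<\alpha$ for every non-zero limit $\alpha\in X$.

\noindent
2) An HM graph is \emph{regressive} \when\ it has no regressive colouring on $\omega_1$.
\end{definition}

By Fodor's lemma, the usual construction from $\diamondsuit$ gives a regressive HM graph. On the other hand, a triangle-free HM graph is never regressive: colour $\alpha$ by $1+\min G(\alpha)$, and by $0$ if $G(\alpha)$ is empty. So the issue is whether from one HM graph we can always manufacture another which is regressive.

\begin{question}[{\cite[Question 6.3]{LU}}]\label{LUq}
Does the existence of an HM graph imply the existence of a regressive HM graph?
\end{question}

The answer is no, see \ref{main}(1). It is best explained in terms of two ideals. Let $\bfH$ consist of the sets on which every ladder graph is countably chromatic. Let $\bfR$ consist of the sets on which every ladder graph has a regressive colouring. In ZFC, $\bfH$ is a $\sigma$-ideal containing the non-stationary sets and $\bfR$ is a normal ideal containing $\bfH$, where both may be improper. Question \ref{LUq} asks whether $\omega_1\in\bfR$ implies $\omega_1\in\bfH$.

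The corresponding ideal for the weak diamond is always normal, by Devlin and Shelah \cite{DS}. In contrast, we show in \S2 that over any ground model $\bfH$ can be made to be generated by any given $\sigma$-ideal containing the non-stationary sets. In \S3 we show that over $\mathbf L$ the pair $(\bfH,\bfR)$ is subject to no restriction besides those just listed. In the extreme case, every stationary set carries an HM graph and no HM graph is regressive.

Several ingredients are known. The forcing which colours a ladder graph is the one behind the $\mathrm{MA}_{\aleph_1}$ result of \cite{HM}. Generic ladder systems are folklore. For the passage from ladders which meet large sets to large chromatic number, see \cite{BRY}. The selection made in $\boxtimes_3$ of \S3 is in the spirit of the disjoint refinement arguments of \cite{BHM}. What we add is a preservation theorem for meeting uncountable sets modulo an ideal which need not be normal (\ref{pres}), and the chain of ideals built in \S3.

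In all our models CH fails, so the following remains open.

\begin{problem}
Is the answer to \ref{LUq} positive under CH?
\end{problem}

\begin{notation}
1) $\NS$ is the family of non-stationary subsets of $\omega_1$, and $\Lim$ is the set of non-zero countable limit ordinals.

\noindent
2) An \emph{ideal} always means a family of subsets of $\omega_1$ which includes $\NS$ and is closed under subsets and countable unions. We allow $\cP(\omega_1)$. A set is $I$-positive if it is not in $I$.

\noindent
3) In a forcing notion, $q\le p$ means that $q$ is the stronger condition.
\end{notation}

\section{The ideal of countably chromatic sets}

We first fix the operations on ideals.

\begin{definition}\label{ideals}
1) $\nabla_\xi S_\xi=\{\alpha<\omega_1:\alpha\in S_\xi\text{ for some }\xi<\alpha\}$. For an ideal $I$, let $\nabla I$ be the family of $X\subseteq\omega_1$ such that $X\setminus\nabla_\xi S_\xi\in\NS$ for some sequence $\langle S_\xi:\xi<\omega_1\rangle$ of members of $I$. As is well known, $\nabla I$ is the least normal ideal including $I$.

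\noindent
2) For a ladder graph $G$, let $\bfH(G)$ be the family of $X\subseteq\omega_1$ such that $G\rest X$ is countably chromatic. So $\bfH=\bigcap_G\bfH(G)$.

\noindent
3) If $I$ is an ideal of $\bfV$, then in a forcing extension of $\bfV$ we let $\overline I$ be the family of all subsets of members of $I$.
\end{definition}

\begin{observation}\label{basic}
Let $G$ be a ladder graph and $X\subseteq\omega_1$.

\noindent
1) If $G(\alpha)\cap X$ is finite for every $\alpha\in X$ \then\ $X\in\bfH(G)$.

\noindent
2) $\bfH(G)$ is an ideal.

\noindent
3) $G$ has a regressive colouring on $X$ iff $X\in\nabla\bfH(G)$.

\noindent
4) $\bfH$ is an ideal, and $\bfR=\bigcap_G\nabla\bfH(G)$ is a normal ideal including $\bfH$.
\end{observation}

\begin{proof}
1) Colour $X$ by natural numbers, by induction on $\alpha$.

\noindent
2) For countable unions use disjoint sets of colours. Now let $X$ be disjoint from a club $C$; we may assume $0\in C$. The intervals between successive members of $C$ are countable. So $X=\bigcup_{n<\omega}X_n$, where each $X_n$ has at most one point in each such interval. For $\alpha\in X_n$ we have $X_n\cap\alpha\subseteq\max(C\cap\alpha)<\alpha$, so part (1) applies to $X_n$.

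\noindent
3) If $c$ is a regressive colouring on $X$, then the sets $S_\xi=c^{-1}\{\xi\}$ are independent and $X\cap\Lim\subseteq\nabla_\xi S_\xi$.

Conversely, assume that $d_\xi:S_\xi\to\omega$ is a proper colouring for each $\xi<\omega_1$, and that $X\cap C\subseteq\nabla_\xi S_\xi$ for a club $C$. Shrinking $C$, we have $\omega\cdot(\xi+2)\le\alpha$ whenever $\xi<\alpha\in C$. Give $\alpha\in X\cap C$ the colour $\omega\cdot(\xi+1)+d_\xi(\alpha)$, where $\xi$ is least with $\alpha\in S_\xi$. By part (2) we can colour $X\setminus C$ properly by natural numbers. Together this is a regressive colouring.

\noindent
4) By parts (2) and (3).
\end{proof}

\begin{observation}\label{cccobs}
Let $I$ and $I_\eta$ (for $\eta<\omega_2$) be ideals of $\bfV$. \Then\ in any c.c.c.\ extension:
\begin{enumerate}
\item[(a)] $\overline I$ is an ideal;
\item[(b)] $\nabla\overline I=\overline{\nabla I}$;
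\item[(c)] $\bigcap_\eta\overline{I_\eta}=\overline{\bigcap_\eta I_\eta}$.
\end{enumerate}
\end{observation}

\begin{proof}
Every club of the extension includes a club of $\bfV$. Also, if $p\Vdash\dot X\in\overline I$, then $p\Vdash\dot X\subseteq S$ for a single $S\in I$: take the union of the bounds decided by a maximal antichain below $p$. Applying this to each term of a sequence of names gives (a) and (b). For (c), if $p$ forces $\dot X\in\overline{I_\eta}$ for every $\eta$, choose such a bound $S_\eta\in I_\eta$ for each $\eta$. Then $p\Vdash\dot X\subseteq\bigcap_\eta S_\eta$, and this set is in $\bigcap_\eta I_\eta$. The other inclusions are clear.
\end{proof}

We can now state the answer to \ref{LUq}.

\begin{claim}\label{main}
1) Some c.c.c.\ forcing notion forces that there is an HM graph and there is no regressive HM graph.

\noindent
2) For every ideal $I$, some c.c.c.\ forcing notion forces $\bfH=\overline I$ and $\bfR=\overline{\nabla I}$.
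\end{claim}

For \S3 we need to let the ideal shrink along the iteration.

\begin{claim}\label{general}
Assume $\langle I_\eta:\eta<\omega_2\rangle$ is a sequence of ideals such that $\eta<\zeta$ implies $I_\zeta\subseteq I_\eta$. \Then\ some c.c.c.\ forcing notion forces
\[
\bfH=\overline{\textstyle\bigcap_\eta I_\eta}
\qquad\text{and}\qquad
\bfR=\overline{\textstyle\bigcap_\eta\nabla I_\eta}.
\]
\end{claim}

\begin{proof}[Proof of \ref{main}]
Part (2) is \ref{general} for a constant sequence.

For part (1), choose pairwise disjoint stationary sets $S_\xi\subseteq\omega_1\setminus(\xi+1)$ for $1\le\xi<\omega_1$, and let $S_0$ be the complement of their union. Put
\[
I=\Big\{X\subseteq\omega_1: X\setminus\bigcup_{\xi<\varepsilon}S_\xi\in\NS\text{ for some }\varepsilon<\omega_1\Big\}.
\]
This is an ideal and $\omega_1\notin I$. But $\nabla_\xi S_\xi=\omega_1\setminus\{0\}$, so $\omega_1\in\nabla I$. Hence in the extension given by part (2) we have $\omega_1\notin\bfH$ and $\omega_1\in\bfR$, as required.
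\end{proof}

The proof of \ref{general} uses two kinds of iterands and one property which both of them preserve.

\begin{definition}\label{hit}
1) A \emph{ladder system} is a sequence $A=\langle A_\alpha:\alpha<\omega_1\rangle$, where $A_\alpha$ is a cofinal subset of $\alpha$ of order type $\omega$ if $\alpha\in\Lim$, and is empty otherwise. For $Y\subseteq\omega_1$ let
\[
\miss_A(Y)=\{\alpha<\omega_1:A_\alpha\cap Y\text{ is finite}\}.
\]

\noindent
2) $A$ \emph{hits modulo} $I$ \when\ $\miss_A(Y)\in I$ for every uncountable $Y\subseteq\omega_1$.

\noindent
3) For $S\subseteq\omega_1$, a forcing notion $\bbQ$ is \emph{$S$-mild} \when\ for every uncountable $Y\subseteq\omega_1$ and every sequence $\langle q_\beta:\beta\in Y\rangle$ of conditions, there are an uncountable $Z\subseteq Y$ and a club $C\subseteq\Lim$ such that:
\begin{enumerate}
\item[$(*)$] if $q\in\bbQ$ is compatible with $q_\beta$ for some $\beta\in Z$, and $\alpha\in C\setminus S$, \then\ for some $\varepsilon<\alpha$ the condition $q$ is compatible with $q_\beta$ for all $\beta\in Z\cap(\varepsilon,\alpha)$.
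\end{enumerate}
\end{definition}

\begin{definition}\label{posets}
1) $\bbL$ is the set of functions $p$ with $\dom p$ a finite subset of $\Lim$ and $p(\alpha)$ a finite subset of $\alpha$. Let $q\le p$ iff $\dom q\supseteq\dom p$ and $q(\alpha)$ end-extends $p(\alpha)$ for every $\alpha\in\dom p$. The generic object is a ladder system.

\noindent
2) For a ladder graph $G$ and $S\subseteq\omega_1$, let $\bbQ(G,S)$ be the set of finite partial functions from $S$ to $\omega$ which are proper colourings, ordered by reverse inclusion. It forces $S\in\bfH(G)$.
\end{definition}

\begin{claim}\label{steps}
1) $\bbL$ is c.c.c.\ and $\emptyset$-mild.

\noindent
2) $\bbL$ forces that its generic ladder system hits modulo $\NS$.

\noindent
3) $\bbQ(G,S)$ is c.c.c.\ and $S$-mild.
\end{claim}

\begin{claim}\label{pres}
Let $I$ be an ideal and let $\langle\bbP_\gamma,\dot\bbQ_\zeta:\gamma\le\gamma_*,\ \zeta<\gamma_*\rangle$ be a finite support iteration of c.c.c.\ forcing notions. Assume that for some $\gamma_0\le\gamma_*$:
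\begin{enumerate}
\item[(a)] $\bbP_{\gamma_0}$ forces that $\dot A$ is a ladder system which hits modulo $\overline I$;
\item[(b)] for each $\zeta\in[\gamma_0,\gamma_*)$ there is $S_\zeta\in I$ such that $\dot\bbQ_\zeta$ is forced to be $S_\zeta$-mild.
\end{enumerate}
\Then\ $\bbP_{\gamma_*}$ forces that $\dot A$ hits modulo $\overline I$.
\end{claim}

Both claims are proved below. We first deduce \ref{general} from them.

\begin{proof}[Proof of \ref{general}]
By induction on $\eta\le\omega_2$ we choose an increasing continuous sequence of ordinals $\gamma_\eta$, with $\gamma_0=0$, and a finite support iteration of length $\gamma_\eta$, such that for $\eta<\omega_2$:
\begin{enumerate}
\item[$\circledast_1$]
\begin{enumerate}
\item[(a)] the iterand at $\gamma_\eta$ is $\bbL$; call its generic ladder system $A^\eta$;
\item[(b)] the iterands in the interval $(\gamma_\eta,\gamma_{\eta+1})$ list all the $\bbQ(\dot G,S)$, where $S\in I_\eta$ and $\dot G$ is a nice $\bbP_{\gamma_\eta}$-name for a ladder graph.
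\end{enumerate}
\end{enumerate}
Let $\bbP=\bbP_{\gamma_{\omega_2}}$. It is c.c.c.\ by \ref{steps}. From now on we work in $\bfV^{\bbP}$.
\begin{enumerate}
\item[$\circledast_2$] For each $\eta<\omega_2$, the system $A^\eta$ hits modulo $\overline{I_\eta}$.
\end{enumerate}
Why? This is true just after stage $\gamma_\eta$, by \ref{steps}(2) and \ref{cccobs}(a). Every later iterand is $S$-mild for some $S\in I_\zeta$ with $\zeta\ge\eta$, and $I_\zeta\subseteq I_\eta$. So \ref{pres} applies.

Let $G_\eta$ be the ladder graph with $G_\eta(\alpha)=A^\eta_\alpha$.
\begin{enumerate}
\item[$\circledast_3$] $\bfH(G_\eta)\subseteq\overline{I_\eta}$.
\end{enumerate}
Why? As $\overline{I_\eta}$ is an ideal, it suffices to show that it contains every uncountable independent set $Y$. For $\alpha\in Y$ we have $A^\eta_\alpha\cap Y=\emptyset$. Hence $Y\subseteq\miss_{A^\eta}(Y)$, and we use $\circledast_2$.
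\begin{enumerate}
\item[$\circledast_4$] For every ladder graph $G$ there is $\eta<\omega_2$ such that $\overline{I_\eta}\subseteq\bfH(G)$.
\end{enumerate}
Why? The length of the iteration has cofinality $\omega_2$. So by the c.c.c., $G$ belongs to the extension by $\bbP_{\gamma_\eta}$ for some $\eta<\omega_2$. By $\circledast_1$(b), every $S\in I_\eta$ is then in $\bfH(G)$.

By $\circledast_3$, $\circledast_4$ and \ref{basic}(4),
\[
\bfH=\bigcap_G\bfH(G)=\bigcap_\eta\overline{I_\eta},
\qquad
\bfR=\bigcap_G\nabla\bfH(G)=\bigcap_\eta\nabla\overline{I_\eta}.
\]
Now apply \ref{cccobs}(b),(c).
\end{proof}

\begin{proof}[Proof of \ref{steps}]
\underline{Part (1)}: Let $\langle q_\beta:\beta\in Y\rangle$ be given. Choose an uncountable $Z\subseteq Y$ such that the domains of the $q_\beta$, for $\beta\in Z$, form a $\Delta$-system, and all these conditions have the same restriction $s$ to the root. This is possible as each coordinate has only countably many values. These conditions are pairwise compatible, which gives the c.c.c.

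If $q$ is compatible with one of them, it is compatible with $s$. Then it is compatible with every $q_\beta$, $\beta\in Z$, whose domain meets $\dom q$ only inside the root, and so with all but finitely many of them. Hence $C=\Lim$ satisfies $(*)$.

\medskip\noindent
\underline{Part (2)}: Let $\dot Y$ be a name for an uncountable subset of $\omega_1$. Let $M$ be a countable elementary submodel of a large enough $H(\chi)$ with $\dot Y\in M$, and put $\alpha=M\cap\omega_1$. The set of such $\alpha$ includes a club, so it suffices to show that $\dot A_\alpha\cap\dot Y$ is forced to be unbounded in $\alpha$.

Let $p\in\bbL$ and $\varepsilon<\alpha$. We may assume that $\alpha\in\dom p$ and $p(\alpha)\subseteq\varepsilon$. Since $p\rest\alpha\in M$, there are in $M$ a condition $q\le p\rest\alpha$ and an ordinal $\beta>\varepsilon$ such that $q\Vdash\beta\in\dot Y$. Note that $\dom q\subseteq\alpha$ and $\beta<\alpha$. Take $q\cup p\rest[\alpha,\omega_1)$ and add $\beta$ to its value at $\alpha$. The resulting condition extends $p$ and forces $\beta\in\dot A_\alpha\cap\dot Y$.

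\medskip\noindent
\underline{Part (3)}: Let $\langle q_\beta:\beta\in Y\rangle$ be given. We may assume that the domains form a $\Delta$-system. For every $\delta\in\Lim$ above the root, choose $\beta_\delta\in Y$ with $\beta_\delta>\delta$ and $\delta\notin\dom q_{\beta_\delta}$. Write $r_\delta=q_{\beta_\delta}$, and let
\[
F_\delta=\{(x,r_\delta(y)):y\in\dom r_\delta\setminus\delta,\ x\in G(y)\cap\delta\}.
\]
Each $y$ here is greater than $\delta$, so $F_\delta$ is a finite subset of $\delta\times\omega$. So is $r_\delta\rest\delta$. By Fodor's lemma and further thinning out, there are $s$, $F$ and an uncountable set $T$ such that:
\begin{enumerate}
\item[$\oplus_1$]
\begin{enumerate}
\item[(a)] $r_\delta\rest\delta=s$ and $F_\delta=F$ for $\delta\in T$;
\item[(b)] if $\delta<\delta'$ are in $T$ then $\dom r_\delta\cup\{\beta_\delta\}\subseteq\delta'$.
\end{enumerate}
\end{enumerate}
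Let $Z=\{\beta_\delta:\delta\in T\}$ and let $C$ be the club of limit points of $T$ in $\omega_1$. For $\alpha\in C$ and $\delta\in T$ we have $\beta_\delta<\alpha$ iff $\delta<\alpha$, and in this case $\dom r_\delta\subseteq\alpha$.
\begin{enumerate}
\item[$\oplus_2$] If $q$ is compatible with $r_\delta$ for some $\delta\in T$, then $q\cup s$ is a condition and $q\cap F=\emptyset$.
\end{enumerate}
Why? The first assertion is clear. If $(x,n)\in q\cap F$, then $q$ gives $x$ the colour $n$ and $r_\delta$ gives a neighbour of $x$ the colour $n$, which is impossible.
\begin{enumerate}
\item[$\oplus_3$] If $q\cup s$ is a condition, $q\cap F=\emptyset$ and $\alpha\in C\setminus\dom q$, then $q\cup r_\delta$ is a condition for all large enough $\delta\in T\cap\alpha$.
\end{enumerate}
Why? As $\alpha\notin\dom q$, the set
\[
u=(\dom q\cap\alpha)\cup\bigcup\{G(x)\cap\alpha:x\in\dom q\setminus\alpha\}
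\]
is finite. Let $\delta\in T\cap\alpha$ be such that $u\subseteq\delta$. The domain of $r_\delta\setminus s$ lies in $(\delta,\alpha)$, so it is disjoint from $\dom q$. It remains to check an edge $\{x,y\}$ with $x\in\dom q$ and $y\in\dom(r_\delta\setminus s)$. If $x>\alpha$ then $y\in u\subseteq\delta$, a contradiction. So $x<\alpha$, hence $x<\delta$ and $(x,r_\delta(y))\in F$. Therefore $q(x)\ne r_\delta(y)$, as required.

The domain of any condition is included in $S$, so $\oplus_2$ and $\oplus_3$ give $(*)$. Applying them with $q=r_\delta$ for a fixed $\delta\in T$, and with $\alpha\in C$ above $\delta$, gives the c.c.c.
\end{proof}

\begin{proof}[Proof of \ref{pres}]
We show by induction on $\gamma\in[\gamma_0,\gamma_*]$ that $\bbP_\gamma$ forces that $\dot A$ hits modulo $\overline I$. For $\gamma=\gamma_0$ this is clause (a).

\medskip\noindent
\underline{Case 1}: $\gamma=\zeta+1>\gamma_0$.

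Work in the extension by $\bbP_\zeta$. Let $p\in\bbQ_\zeta$ force that $\dot Y\subseteq\omega_1$ is uncountable. There are an uncountable $Y_0\subseteq\omega_1$ and conditions $q_\beta\le p$, for $\beta\in Y_0$, such that $q_\beta\Vdash\beta\in\dot Y$. Let $Z\subseteq Y_0$ and $C$ be given by $S_\zeta$-mildness. By the induction hypothesis the set
\[
E=(\omega_1\setminus C)\cup S_\zeta\cup\miss_A(Z)
\]
is in $\overline I$. Fix $\beta_*\in Z$. It suffices to show that $q_{\beta_*}$ forces $\miss_A(\dot Y)\subseteq E$.

So let $q\le q_{\beta_*}$, $\alpha\notin E$ and $\varepsilon<\alpha$. The set $A_\alpha\cap Z$ is unbounded in $\alpha$, and $\alpha\in C\setminus S_\zeta$. By $(*)$ there is $\beta\in A_\alpha\cap Z$ above $\varepsilon$ such that $q_\beta$ is compatible with $q$. A common extension forces $\beta\in A_\alpha\cap\dot Y$. By density, $q_{\beta_*}$ forces that $A_\alpha\cap\dot Y$ is infinite.

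\medskip\noindent
\underline{Case 2}: $\gamma>\gamma_0$ is a limit ordinal.

Let $p\in\bbP_\gamma$ force that $\dot Y\subseteq\omega_1$ is uncountable. Choose an uncountable $Y_0\subseteq\omega_1$ and conditions $p_\beta\le p$, for $\beta\in Y_0$, such that $p_\beta\Vdash\beta\in\dot Y$ and the supports of the $p_\beta$ form a $\Delta$-system. Let $\zeta\in[\gamma_0,\gamma)$ be above the root and above $\supp p$. Let $\dot Z$ be the $\bbP_\zeta$-name for the set of $\beta\in Y_0$ such that $p_\beta\rest\zeta$ belongs to the generic filter.

As $\bbP_\zeta$ is c.c.c., some $r\in\bbP_\zeta$ forces that $\dot Z$ is uncountable. It is compatible with some $p_\beta\rest\zeta$, so we may assume $r\le p$. By the induction hypothesis we may also assume that $r\Vdash_{\bbP_\zeta}\miss_{\dot A}(\dot Z)\subseteq S$ for some $S\in I$. We show that $r\Vdash_{\bbP_\gamma}\miss_{\dot A}(\dot Y)\subseteq S$.

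Let $q\le r$ in $\bbP_\gamma$, let $\alpha\notin S$ and let $\varepsilon<\alpha$. The set $\supp q\setminus\zeta$ meets $\supp p_\beta$ for only finitely many $\beta\in Y_0$. Also $q\rest\zeta$ forces that $\dot A_\alpha\cap\dot Z$ is unbounded in $\alpha$. Hence there are $\beta\in Y_0\cap(\varepsilon,\alpha)$ and $q'\in\bbP_\zeta$ such that:
\begin{enumerate}
\item[$\bullet_1$] $q'$ extends both $q\rest\zeta$ and $p_\beta\rest\zeta$;
\item[$\bullet_2$] $q'\Vdash\beta\in\dot A_\alpha$;
\item[$\bullet_3$] $\supp q\cap\supp p_\beta\subseteq\zeta$.
\end{enumerate}
Then $q'\cup q\rest[\zeta,\gamma)\cup p_\beta\rest[\zeta,\gamma)$ is a condition which extends $q$ and forces $\beta\in\dot A_\alpha\cap\dot Y$. By density we are done.
\end{proof}

\section{Graphs on every stationary set}

In the model of \ref{main}(1), the regressive colourings come from a fixed family of stationary sets which carry no HM graph. This suggests a revised form of \ref{LUq}.

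\begin{question}\label{revised}
Suppose that every stationary set carries an HM graph, that is, $\bfH=\NS$. Is there a regressive HM graph? More generally, which pairs $(\bfH,\bfR)$ can occur?
\end{question}

The first answer is again no.

\begin{claim}\label{pairs}
Assume $\bfV=\mathbf L$, or just that $2^{\aleph_1}=\aleph_2$ and there is no precipitous ideal on $\omega_1$. Let $I\subseteq J$ be ideals, with $J$ normal. \Then\ some c.c.c.\ forcing notion forces
\[
\bfH=\overline I\qquad\text{and}\qquad\bfR=\overline J.
\]
In particular, for $I=\NS$ and $J=\cP(\omega_1)$, it forces that every stationary set carries an HM graph and no HM graph is regressive.
\end{claim}

By \ref{basic}(4), the demands on $I$ and $J$ cannot be weakened. We shall use the following facts.

\begin{remark}\label{prec}
1) Let $N$ be a proper ideal and $S\notin N$. An \emph{$N$-partition} of $S$ is a maximal family of $N$-positive subsets of $S$ whose pairwise intersections are in $N$. One $N$-partition \emph{refines} another if each member of the first is included in a member of the second.

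\noindent
2) (\cite[Ch.~22]{J}) $N$ is precipitous iff for every $S\notin N$ and all $N$-partitions $W_n$ of $S$, for $n<\omega$, such that $W_{n+1}$ refines $W_n$, there are $w_n\in W_n$ with $w_0\supseteq w_1\supseteq\cdots$ and $\bigcap_nw_n\neq\emptyset$.

\noindent
3) (\cite{JMMP}) If there is a precipitous ideal on $\omega_1$ then there is an inner model with a measurable cardinal. So there is none in $\mathbf L$.
\end{remark}

\begin{proof}[Proof of \ref{pairs}]
By \ref{general} it suffices to find a decreasing sequence $\langle I_\eta:\eta<\omega_2\rangle$ of ideals such that
\begin{enumerate}
\item[$\boxtimes_0$] $\bigcap_\eta I_\eta=I$, and $\nabla I_\eta=J$ for every $\eta$.
\end{enumerate}
Let $N=\nabla I$, so $N\subseteq J$. If $N=\cP(\omega_1)$, the constant sequence $I_\eta=I$ works. So assume that $N$ is proper.

For each $T\notin N$, the ideal $\{X:X\cap T\in N\}$ is not precipitous. Take a counterexample to the condition in \ref{prec}(2) for this ideal and intersect all its sets with $T$. We get an $N$-positive $S\subseteq T$ and a refining sequence of $N$-partitions of $S$ in which every decreasing choice of members has empty intersection. Thus some $N$-partition of $\omega_1$ consists of such sets $S$. Taking unions, we obtain $N$-partitions $W_n$ of $\omega_1$, for $n<\omega$, such that $W_{n+1}$ refines $W_n$ and every decreasing choice of members has empty intersection.

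We regard the disjoint union of the $W_n$ as a tree $\mathcal T$ with levels $W_n$. The predecessor of $w\in W_{n+1}$ is the unique member of $W_n$ which includes it.
\begin{enumerate}
\item[$\boxtimes_1$] If $B\subseteq\mathcal T$ is closed under predecessors and $|B|\le\aleph_1$, then there are sets $w^*\subseteq w$, for $w\in B$, such that $w\setminus w^*\in N$ and each $\alpha<\omega_1$ belongs to $w^*$ for only finitely many $w\in B$.
\end{enumerate}
Why? Well-order $B$ in order type at most $\omega_1$. Obtain $w'$ from $w\in B$ by removing all the earlier members of $B$ of the same level. There are countably many of these, so $w\setminus w'\in N$. Let $w^*$ be the intersection of the finitely many sets $v'$ with $v\le_{\mathcal T}w$. Then $w\setminus w^*\in N$.

For a given $\alpha$, the set $\{w\in B:\alpha\in w^*\}$ is closed under predecessors and has at most one node on each level. If it were infinite, it would be a branch whose intersection contains $\alpha$. So it is finite.
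\begin{enumerate}
\item[$\boxtimes_2$] If $X\notin N$, then $B_X=\{w\in\mathcal T:X\cap w\notin N\}$ has at least $\aleph_2$ members.
\end{enumerate}
Why? Otherwise $\boxtimes_1$ applies to $B_X$. For $n<\omega$ let
\[
E_n=X\setminus\bigcup\{w^*:w\in B_X\cap W_n\}.
\]
We have $E_n\cap w\in N$ for every $w\in W_n$. Indeed, if $w\in B_X$ this set is included in $w\setminus w^*$, and otherwise it is included in $X\cap w$. As $W_n$ is maximal, $E_n\in N$. So there is $\alpha\in X\setminus\bigcup_nE_n$. It lies in some $w^*$ on every level, contradicting $\boxtimes_1$.

Let $\langle X_i:i<\omega_2\rangle$ list the $I$-positive sets, and let $U=\{i<\omega_2:X_i\notin N\}$. Using $\boxtimes_2$ we choose nodes $w_i$ by induction on $i\in U$, and then split $X_i\cap w_i$ by Ulam's theorem, so that:
\begin{enumerate}
\item[$\boxtimes_3$]
\begin{enumerate}
\item[(a)] the $w_i\in B_{X_i}$, for $i\in U$, are pairwise distinct nodes of $\mathcal T$;
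\item[(b)] for $i\in U$, the sets $T_{i,\xi}$, $\xi<\omega_1$, are pairwise disjoint and $N$-positive, and $T_{i,\xi}\subseteq(X_i\cap w_i)\setminus(\xi+1)$.
\end{enumerate}
\end{enumerate}
For $i<\omega_2$ define
\[
K_i=
\begin{cases}
\{Y:Y\cap T_{i,\xi}\in N\text{ for all but countably many }\xi\}&\text{if }i\in U,\\
\{Y:Y\cap X_i\in I\}&\text{if }i\notin U.
\end{cases}
\]
In both cases $K_i$ is an ideal, $I\subseteq K_i$ and $X_i\notin K_i$. Let
\[
L_\eta=\{Y\subseteq\omega_1:Y\in K_i\text{ for all }i<\eta\},
\qquad
I_\eta=J\cap L_\eta.
\]
So $\langle I_\eta:\eta<\omega_2\rangle$ is a decreasing sequence of ideals with intersection $I$.
\begin{enumerate}
\item[$\boxtimes_4$] $\omega_1\in\nabla L_\eta$ for every $\eta<\omega_2$.
\end{enumerate}
Why? Fix a one-to-one function $e:\eta\to\omega_1$. Let
\[
D=\{\alpha<\omega_1:\alpha\in X_i\text{ for some }i\in\eta\setminus U\text{ with }e(i)<\alpha\}.
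\]
This is a diagonal union of members of the normal ideal $N$. So $D\in N=\nabla I\subseteq\nabla L_\eta$. Also $X_i\setminus D$ is countable for each $i\in\eta\setminus U$.

Apply $\boxtimes_1$ to the closure of $\{w_i:i\in U\cap\eta\}$ under predecessors. For $\alpha<\omega_1$ let
\[
s(\alpha)=\{(e(i),\xi):i\in U\cap\eta,\ e(i)<\alpha,\ \alpha\in w_i^*\cap T_{i,\xi}\}.
\]
By $\boxtimes_1$ and $\boxtimes_3$, this is a finite subset of $\alpha\times\alpha$. For finite $s\subseteq\omega_1\times\omega_1$ put
\[
F_s=\{\alpha\in\omega_1\setminus D:s(\alpha)=s\}.
\]
We check that $F_s\in K_i$ for each $i<\eta$. If $i\notin U$, then $F_s\cap X_i$ is countable. If $i\in U$, then for all $\xi$ with $(e(i),\xi)\notin s$, hence for all but finitely many $\xi$, we have
\[
F_s\cap T_{i,\xi}\subseteq(e(i)+1)\cup(w_i\setminus w_i^*)\in N.
\]
Thus $F_s\in L_\eta$.

List the finite subsets of $\omega_1\times\omega_1$ as $\langle s_\xi:\xi<\omega_1\rangle$. For club many $\alpha$, every finite subset of $\alpha\times\alpha$ is listed before $\alpha$. Such an $\alpha$ is in $D$ or in $\nabla_\xi F_{s_\xi}$. Hence $\omega_1\setminus D\in\nabla L_\eta$, and $\boxtimes_4$ follows.

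Finally, $\nabla I_\eta\subseteq J$ because $J$ is normal. Conversely, let $S\in J$ and let $\langle S_\xi:\xi<\omega_1\rangle$ witness $\boxtimes_4$. Then each $S\cap S_\xi$ is in $I_\eta$, and these sets witness $S\in\nabla I_\eta$. So $\boxtimes_0$ holds.
\end{proof}

The proof uses $\aleph_2$ graphs to witness $\bfH=\NS$. No smaller number would do.

\begin{observation}\label{many}
Assume there is no regressive HM graph.

\noindent
1) For any ladder graphs $G_\xi$, $\xi<\omega_1$, there is a stationary set on which all of them are countably chromatic.

\noindent
2) If $\NS$ is $\aleph_1$-dense \then\ $\bfH\ne\NS$.
\end{observation}

\begin{proof}
1) For $\alpha\in\Lim$ fix an increasing cofinal sequence $\langle\alpha_n:n<\omega\rangle$ and a one-to-one function $h_\alpha:\alpha\to\omega$. Let
\[
G(\alpha)=\bigcup_{\xi<\alpha}\big(G_\xi(\alpha)\setminus\alpha_{h_\alpha(\xi)}\big),
\]
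and let $G(\alpha)=\emptyset$ for $\alpha\notin\Lim$. Only finitely many $\xi$ contribute below any given $\beta<\alpha$, so $G$ is a ladder graph. Moreover $G_\xi(\alpha)\setminus G(\alpha)$ is finite whenever $\xi<\alpha$.

By the assumption $G$ has a regressive colouring on $\omega_1$. By Fodor's lemma it has a stationary independent set $Y$. By \ref{basic}(1), $Y\setminus(\xi+1)\in\bfH(G_\xi)$. Hence $Y\in\bfH(G_\xi)$ for every $\xi$.

\noindent
2) Let $\langle X_\xi:\xi<\omega_1\rangle$ be stationary sets which are dense modulo $\NS$. If $\bfH=\NS$, choose $G_\xi$ with $X_\xi\notin\bfH(G_\xi)$, and let $Y$ be given by part (1). For some $\xi$ we have $X_\xi\setminus Y\in\NS$. Then $X_\xi\in\bfH(G_\xi)$, a contradiction.
\end{proof}

\begin{remark}
So the first question in \ref{revised} has a positive answer when $\NS$ is $\aleph_1$-dense. We do not know whether it is enough that $\NS$ is $\aleph_2$-saturated.
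\end{remark}

\begin{thebibliography}{99}

\bibitem{ADS}
U.~Avraham, K.~J. Devlin and S.~Shelah, \emph{The consistency with CH of some consequences of Martin's axiom plus $2^{\aleph_0}>\aleph_1$}, Israel J. Math. \textbf{31} (1978), 19--33.

\bibitem{BHM}
J.~E. Baumgartner, A.~Hajnal and A.~M\'at\'e, \emph{Weak saturation properties of ideals}, in: Infinite and Finite Sets (Keszthely, 1973), North-Holland, 1975, 137--158.

\bibitem{BRY}
A.~M. Brodsky, A.~Rinot and S.~Yadai, \emph{Proxy principles in combinatorial set theory}, arXiv:2403.14815.

\bibitem{CR}
R.~Carvalho and A.~Rinot, \emph{A counterexample related to a theorem of Komj\'ath and Weiss}, arXiv:2307.00602.

\bibitem{DS}
K.~J. Devlin and S.~Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem{HM}
A.~Hajnal and A.~M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers}, in: Logic Colloquium '73, North-Holland, 1975, 347--379.

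\bibitem{J}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JMMP}
T.~Jech, M.~Magidor, W.~Mitchell and K.~Prikry, \emph{Precipitous ideals}, J. Symbolic Logic \textbf{45} (1980), 1--8.

\bibitem{K}
P.~Komj\'ath, \emph{A note on Hajnal--M\'at\'e graphs}, Studia Sci. Math. Hungar. \textbf{15} (1980), 275--276.

\bibitem{KS}
P.~Komj\'ath and S.~Shelah, \emph{Forcing constructions for uncountably chromatic graphs}, J. Symbolic Logic \textbf{53} (1988), 696--707.

\bibitem{LU}
C.~Lambie-Hanson and D.~Uhrik, \emph{Hajnal--M\'at\'e graphs, Cohen reals, and disjoint type guessing}, arXiv:2312.01828.

\end{thebibliography}

\end{document}
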